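\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rep}{{\mathrm{rep}}}
\newcommand{\geo}{{\mathrm{geo}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\cut}{{\mathrm{cut}}}
\newcommand{\Todd}{{\mathrm{Todd}}}

\begin{document}
\title{Symplectic cuts and the graded Todd class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $G$ act on a prequantized Hamiltonian manifold $(M,\CL)$ with proper moment map. A theorem of Vergne expands the rescaled multiplicities of the formal quantization of $(M,\CL^k)$ in powers of $1/k$, the coefficients being the Duistermaat--Heckman distributions twisted by the homogeneous components of the Todd class. We give a short proof, valid for arbitrary stabilizers. One symplectic cut, made away from the support of the test function, replaces $M$ by a compact orbifold. The expansion is then Taylor's formula applied to the Riemann--Roch formula of this orbifold.
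\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a torus of dimension $r$, with Lie algebra $\g$ and weight lattice $\Lambda\subset\g^*$. For $\lambda\in\Lambda$, the element $g=\exp X$ acts on the line $\C_\lambda$ by $g^\lambda=e^{i\la\lambda,X\ra}$. Consider a Hamiltonian $G$-manifold $(M,\Omega)$ of dimension $2d$, with a Kostant line bundle $\CL$ and a proper moment map $\Phi:M\to\g^*$. Until the last paragraph of the note, $M$ is connected and its generic stabilizer is finite.

If $\xi$ is a regular value of $\Phi$, an equivariant line bundle $E$ on $M$ induces a line bundle $E_\xi$ on the compact symplectic orbifold $M_\xi=\Phi^{-1}(\xi)/G$. The Riemann--Roch number $RR(M_\xi,E_\xi)$ is locally constant in $\xi$. For $k\geq1$, the geometric multiplicity $m_\geo(\lambda,k)$ is $0$ when $\lambda/k\notin\Phi(M)$, and otherwise
\begin{equation}\label{geo}
m_\geo(\lambda,k)=RR\big(M_\xi,(\CL^k\otimes\C_{-\lambda})_\xi\big),
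\end{equation}
where $\xi\in\Phi(M)$ is a regular value close enough to $\lambda/k$. The choice of $\xi$ does not matter \cite{MS}, as our proof will show again. (In \cite{V}, this number is written as a limit of integrals over the strata of $M_\xi$. It is the same number: the class of $k$ times the reduced symplectic form differs from the curvature class of the bundle in \eqref{geo} by a term linear in $k\xi-\lambda$.) For $f\in C_c^\infty(\g^*)$, put
$$\la\Theta_M(k),f\ra=\sum_{\lambda\in\Lambda}m_\geo(\lambda,k)f(\lambda/k).$$
The main theorem of Vergne's note \cite{V}, Theorem \ref{main} below, is the expansion
$$\Theta_M(k)\sim k^d\sum_{n=0}^\infty k^{-n}DH_n,$$
where $DH_n$ is the distribution attached to the component of degree $2n$ of the equivariant Todd class.

\bigskip

For compact $M$, Vergne obtains it quickly by rescaling the delocalized Riemann--Roch formula. For non compact $M$ with connected stabilizers, she sketches a different proof. It uses Paradan's decomposition into characters supported on cones, Euler--MacLaurin expansions on each cone, a continuity property of partition functions, and wall crossing. Paradan--Vergne \cite{PV} and Loizides--Paradan--Vergne \cite[Section 2]{LPV} treat twisted Dirac operators and non abelian groups, which we do not consider. They use the index formula for transversally elliptic operators. The passage from this index to geometric multiplicities needs in addition a $[Q,R]=0$ theorem for non compact manifolds.

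We show that the compact argument is enough. Both sides of the expansion are local on $\g^*$, so we may cut $M$ down to a compact space $N$ without changing it over the support of $f$. In general $N$ is only an orbifold, and the expansion is false for orbifolds. But the extra terms in the Riemann--Roch formula of $N$ are integrals over its singular locus, which lies over the walls of the cut, where $f$ vanishes with all its derivatives.

The tools are classical. Symplectic cuts are due to Lerman \cite{L}, and were applied to formal quantization by Weitsman \cite{W} and Paradan \cite{P}. We put labels on the walls, as Lerman--Tolman do \cite{LT}. The count of degrees in the proof of Theorem \ref{asym} is that of \cite{V}. We also need the torus case of the compact $[Q,R]=0$ theorem of Meinrenken--Sjamaar \cite{MS}. We include a proof of it, by the method of Duistermaat--Guillemin--Meinrenken--Wu \cite{DGMW}. Thus we quote only the index formula for compact orbifolds and the convexity theorem, both recalled in the next section.

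\section{Equivariant cohomology}

All our orbifolds are quotients $N=Z/H$, where $Z$ is a $G\times H$-manifold and $H$ is a torus acting with finite stabilizers. A point is \emph{singular} if its stabilizer in $H$ is not trivial. An equivariant bundle on $N$ is a $G\times H$-equivariant bundle on $Z$. We write $\g_x$ for the infinitesimal stabilizer of $x\in N$.

Let $N$ be a Hamiltonian $G$-orbifold of dimension $2d$ with proper moment map $\Phi$, and let $\Omega(X)=\la\Phi,X\ra+\Omega$. An equivariant line bundle $E$ with invariant Hermitian connection has an equivariant Chern character $e^{i\Omega_E(X)}$. It is a Kostant bundle if $\Omega_E(X)=\Omega(X)$. In that case $X\in\g_x$ acts on $E_x$ with weight $\la\Phi(x),X\ra$.

Choose an invariant compatible almost complex structure and an invariant Hermitian connection on $TN$. Its equivariant curvature $R(X)$ is the sum of a $2$-form and of a $0$-form linear in $X$. For small $X$, write
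$$\Todd(X)=\det\frac{R(X)}{e^{R(X)}-1}=\sum_{n=0}^\infty\Todd_n(X),$$
with $\Todd_n$ homogeneous of degree $n$ in $R(X)$. The part of $\Todd_n(X)$ of exterior degree $2l$ is thus a homogeneous polynomial of degree $n-l$ in $X$.

We normalize the Fourier transform by $f(\xi)=\int_\g e^{i\la\xi,X\ra}\hat f(X)\,dX$, as in \cite{PV}. If $\beta(X)=\sum_jP_j(X)\beta_j$ is a form depending polynomially on $X$, then
\begin{equation}\label{local}
\int_\g e^{i\la\Phi,X\ra}\beta(X)\hat f(X)\,dX=\sum_j\big(P_j(-i\partial)f\big)(\Phi)\,\beta_j.
\end{equation}
This form vanishes outside the compact set $\Phi^{-1}(\operatorname{supp}f)$.

\begin{definition}[\cite{V}]
The distribution $DH_n$ on $\g^*$ is given by
$$\la DH_n,f\ra=\frac1{(2i\pi)^d}\int_N\int_\g e^{i\Omega(X)}\Todd_n(X)\hat f(X)\,dX.$$
\end{definition}

When $N$ is compact, $RR_G(N,E)$ denotes the equivariant index of the Dolbeault--Dirac operator with coefficients in the line bundle $E$. We use the equivariant version of Kawasaki's formula in its two usual forms (\cite{Vorb}; see \cite[Section 3]{M}).

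\medskip\noindent\emph{The delocalized formula.}
For $s\in G$, let $N(s)$ be the disjoint union over $h\in H$ of the suborbifolds $Z^{(s,h)}/H$; only finitely many are non empty. For $X$ in a ball around $0$,
\begin{equation}\label{deloc}
RR_G(N,E)(s\exp X)=\int_{N(s)}\zeta_E\,e^{i\Omega_E(X)}\alpha_s(X).
\end{equation}
Here $\zeta_E$ is the scalar of modulus one by which $(s,h)$ acts on the fibers of $E$, and the form $\alpha_s(X)$ is analytic in $X$ and independent of $E$. By analyticity, the ball may be taken independent of $E$. For $s=1$, the piece $h=1$ is $N$ itself, and there $\alpha_1=(2i\pi)^{-d}\,\Todd$. The other pieces of $N(1)$ consist of singular points.

\medskip\noindent\emph{The fixed point formula.}
As meromorphic functions of $X$, we have $RR_G(N,E)(\exp X)=\sum_F\chi_F(X)$, where $F$ runs over the components of $N^G$ and
\begin{equation}\label{fixed}
\chi_F(X)=\int_{F(1)}\frac{e^{i\la w_F,X\ra}\,\kappa_F}{\prod_a\det\big(1-e^{i\la a,X\ra}A_{F,a}\big)}.
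\end{equation}
Here $w_F\in\g^*$ is the weight of $E|_F$, and $\kappa_F$ is the integrand of \eqref{deloc} for $(F,E|_F)$ at $s=1$, $X=0$. The product is over the weights $a\ne0$ of the normal bundle, with signs such that $\Phi=\Phi(F)+\sum_a|z_a|^2a$ in normal coordinates. The matrix of forms $A_{F,a}$ is invertible and independent of $X$. It depends only on the summand of weight $a$, being the product of an isotropy action and the exponential of a curvature.

\medskip\noindent\emph{Convexity.}
If $N$ is connected, the proper map $\Phi$ has convex image and connected fibers \cite[Theorem 1.1]{LMTW}. If $N$ is also compact, a component of $\Phi$ is a Morse--Bott function with even indices, and its local extrema are global \cite{LT}.

\section{The compact case}

Let $N$ be a compact Hamiltonian $G$-orbifold of dimension $2d$ with Kostant bundle $\CL$, and write $RR_G(N,\CL^k)(g)=\sum_\lambda m_\rep(\lambda,k)g^\lambda$.

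\begin{theorem}\label{asym}
Let $f\in C_c^\infty(\g^*)$, and suppose that $\Phi^{-1}(\operatorname{supp}f)$ contains no singular point. Then, for every $p\ge1$,
$$\sum_{\lambda\in\Lambda}m_\rep(\lambda,k)f(\lambda/k)=\sum_{n<p}k^{d-n}\la DH_n,f\ra+O(k^{d-p}).$$
\end{theorem}

\begin{proof}
The form $e^{ik\Omega(Y)}=e^{ik\la\Phi,Y\ra}e^{ik\Omega}$ is $O(k^d)$, uniformly in $Y\in\g$. So \eqref{deloc} and the compactness of $G$ give $RR_G(N,\CL^k)(g)=O(k^d)$, uniformly in $g$. Let $\beta$ be the Taylor polynomial of $\alpha_1$ of order $p-1$ at $0$. Uniformly in $Y\in\g$ and $k\geq1$,
$$RR_G(N,\CL^k)(\exp Y)=\int_{N(1)}\zeta_\CL^k\,e^{ik\Omega(Y)}\beta(Y)+O(k^d|Y|^p).$$
Indeed, on a small fixed ball this follows from \eqref{deloc} and Taylor's formula. Outside the ball, the left side and the integral are each $O(k^d|Y|^p)$.

Set $Y=X/k$ and integrate against the rapidly decreasing function $\hat f(X)$. We find that $\sum_\lambda m_\rep(\lambda,k)f(\lambda/k)$ equals
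$$\int_{N(1)}\zeta_\CL^k\,e^{ik\Omega}\int_\g e^{i\la\Phi,X\ra}\beta(X/k)\hat f(X)\,dX+O(k^{d-p}).$$
By \eqref{local}, the inner integral vanishes on every piece of $N(1)$ other than $N$.

On $N$ we have $\zeta_\CL=1$, and $(2i\pi)^d\beta$ is the sum of $\sum_{n<p}\Todd_n$ and of finitely many terms of the $\Todd_n$ with $n\geq p$. The part of $\Todd_n(X/k)$ of exterior degree $2l$ carries the factor $k^{l-n}$, and it is paired with $(ik\Omega)^{d-l}/(d-l)!$. The total power of $k$ is $d-n$, whatever $l$ is. Thus each $n<p$ contributes $k^{d-n}\la DH_n,f\ra$, and the remaining terms are $O(k^{d-p})$.
\end{proof}

{\em Example. Cut the plane $\C$, with $\Phi(w)=|w|^2$, at the level $1/2$. The result is $N=\{2|w|^2+|z|^2=1\}/S^1$, where $S^1$ acts with weights $(2,1)$. It has one singular point, over $1/2$. The character of $RR_G(N,\CL^k)$ is $\sum_{0\le j\le k/2}g^j$, and
$$\sum_{0\le j\le k/2}f(j/k)=k\int_0^{1/2}f+\frac{f(0)}2+\frac{1+(-1)^k}4f(1/2)+O(1/k).$$
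The oscillating term shows that the hypothesis on $f$ is needed. When $f$ is supported in $\xi<1/2$, the theorem gives the Euler--MacLaurin expansion on a half line, which is Vergne's theorem for $\C$.}

\bigskip

We turn to the multiplicities themselves.

\begin{theorem}[Meinrenken--Sjamaar]\label{QR}
If $N$ is connected and its generic stabilizer is finite, then $m_\rep(\lambda,k)=m_\geo(\lambda,k)$.
\end{theorem}

We will reduce by one circle at a time. Let $S=\{\exp t\gamma\}$ be a circle in $G$, parametrized with period $2\pi$, and let $\phi=\la\Phi,\gamma\ra$. Fix a generic $X\in\g$. For any equivariant line bundle $E$, the function $RR_G(N,E)(\exp(X+t\gamma))$ is a Laurent polynomial in $u=e^{it}$. Its constant term is the character of the invariant part $RR_G(N,E)^S$ at $\exp X$.

We evaluate \eqref{fixed} at $X+t\gamma$ with $t$ imaginary, so that $u>0$. The numerator is proportional to $u^{\la w_F,\gamma\ra}$. The factor $\det(\cdots)^{-1}$ attached to $a$ is constant if $\la a,\gamma\ra=0$. It tends to $1$ when $u^{\la a,\gamma\ra}\to0$, and to $0$ when $u^{\la a,\gamma\ra}\to\infty$. Consequently:
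\begin{itemize}
\item[$(*)$] $\chi_F\to0$ as $u\to0$ if $\la w_F,\gamma\ra>0$, and also if $\la w_F,\gamma\ra=0$ and some $\la a,\gamma\ra<0$. The same holds as $u\to\infty$ with the inequalities reversed.
\end{itemize}
Note that some $\la a,\gamma\ra$ is negative unless $\phi$ has a local minimum along $F$, and some $\la a,\gamma\ra$ is positive unless it has a local maximum.

\begin{lemma}[after \cite{DGMW}]\label{circle}
Let $E$ be an equivariant line bundle on any compact connected Hamiltonian $G$-orbifold $N$. Let $c\in\phi(N)$ be a regular value of $\phi$ such that
$$\la w_F,\gamma\ra\,(\phi(F)-c)\geq0$$
for all components $F$ of $N^G$. Then $RR_G(N,E)^S=RR_G(N_\red,E_\red)$, where $E_\red$ is the bundle induced on $N_\red=\phi^{-1}(c)/S$.
\end{lemma}

\begin{proof}
Consider the cut $N_\cut=\{(x,z)\in N\times\C:\phi(x)+|z|^2=c\}/S$, with the bundle $E_\cut$ induced by $E$. It is the union of the open set $\{\phi<c\}$, where $E_\cut=E$, and of $N_\red$, where $E_\cut=E_\red$. Group the fixed components according to the sign of $\phi-c$:
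$$RR_G(N,E)=\Sigma_-+\Sigma_+,\qquad RR_G(N_\cut,E_\cut)=\Sigma_-+\Sigma_0.$$
Since $c\in\phi(N)$, the function $\phi$ has no local minimum above $c$ and no local maximum below $c$. By $(*)$, $\Sigma_+\to0$ as $u\to0$, and $\Sigma_-\to0$ as $u\to\infty$.

The circle $S$ acts trivially on $N_\red$ and $E_\red$. So for $F\subset N_\red$, the only factor of $\chi_F$ depending on $u$ is that of the line normal to $N_\red$, for which $\la a,\gamma\ra<0$. Without this factor, $\chi_F$ is the term of $F$ in the fixed point formula for $N_\red$. Hence $\Sigma_0$ tends to $0$ as $u\to0$, and to $RR_G(N_\red,E_\red)(\exp X)$ as $u\to\infty$.

The difference $\Sigma_+-\Sigma_0$ of our two Laurent polynomials vanishes at $u=0$, so they have the same constant term. The second has the finite limit $RR_G(N_\red,E_\red)(\exp X)$ at $u=\infty$, and this limit is therefore its constant term.
\end{proof}

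\begin{proof}[Proof of Theorem \ref{QR}]
Replacing $(\CL,\Omega,\Phi)$ by $(\CL^k\otimes\C_{-\lambda},k\Omega,k\Phi-\lambda)$, we may take $k=1$ and $\lambda=0$. If $0$ is not in the compact convex set $\Phi(N)$, choose a circle with $\phi>0$. As $w_F=\Phi(F)$, every $\chi_F$ tends to $0$ with $u$, and so $RR_G(N,\CL)^S=0$.

Suppose now that $0\in\Phi(N)$. Write $G$ as a product of circles with generators $e_1,\dots,e_r$. Let $G_j$ be the product of the first $j$ circles, and $\g_j$ its Lie algebra. Only finitely many lines $\R\gamma$ have the form $\g_x\cap\g_j$. For a generator $\gamma$ of such a line, $\la\Phi,\gamma\ra$ takes finitely many values on the set of points fixed by $\gamma$. So, for all small enough $\xi$,
\begin{equation}\label{sign}
\la\Phi(x),\gamma\ra\,\la\Phi(x)-\xi,\gamma\ra\geq0\qquad\text{whenever }\g_x\cap\g_j=\R\gamma.
\end{equation}
Let $\xi\in\Phi(N)$ be such a small regular value. It is interior to $\Phi(N)$, and moving it slightly does not change $RR(N_\xi,\CL_\xi)$. By Sard's theorem we may then assume that $\xi|_{\g_j}$ is a regular value of $\Phi|_{\g_j}$ for every $j$. The reductions
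$$N_j=\{x\in N:(\Phi(x)-\xi)|_{\g_j}=0\}/G_j$$
are compact connected Hamiltonian $G$-orbifolds, with bundles $\CL_j$ induced by $\CL$. We have $N_0=N$ and $N_r=N_\xi$, and $N_j$ is the reduction of $N_{j-1}$ by the $j$-th circle at the regular value $c=\la\xi,e_j\ra$, which is attained.

Let $[x]\in N_{j-1}$ be a fixed point. Then $\g_x$ contains an element $\gamma\in e_j+\g_{j-1}$, and $\g_x\cap\g_j=\R\gamma$ because $\g_x\cap\g_{j-1}=0$ by regularity. The weight of $e_j$ on $\CL_{j-1}$ at $[x]$ is the weight of $\gamma$ on $\CL_x$, namely $\la\Phi(x),\gamma\ra$. Also $\la\Phi(x),e_j\ra-c=\la\Phi(x)-\xi,\gamma\ra$. Thus \eqref{sign} is the hypothesis of Lemma \ref{circle}. Applying the lemma $r$ times gives $RR_G(N,\CL)^G=RR(N_\xi,\CL_\xi)$.
\end{proof}

\section{Proper moment maps}

We return to the manifold $M$ of the introduction.

\begin{theorem}[Vergne]\label{main}
For every $f\in C_c^\infty(\g^*)$ and every $p\geq1$, as $k\to\infty$,
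$$\la\Theta_M(k),f\ra=\sum_{n<p}k^{d-n}\la DH_n,f\ra+O(k^{d-p}).$$
\end{theorem}

We cut $M$ by a large simplex. Integral levels may all be critical, so we cut at rational levels and clear the denominators in order to keep a Kostant bundle. This creates singular points, but only over the walls.

\begin{lemma}\label{cutlemma}
Let $K\subset\g^*$ be a compact set meeting $\Phi(M)$. There exist an open set $V\supset K$ and a compact connected Hamiltonian $G$-orbifold $N$ with Kostant bundle, such that the parts of $M$ and $N$ over $V$ are isomorphic as Hamiltonian $G$-manifolds with line bundle. In particular $N$ has no singular point over $V$.
\end{lemma}

\begin{proof}
Put $v_j=e_j$ for $1\le j\le r$, and $v_0=-(e_1+\dots+e_r)$. Define $\Psi:M\times\C^{r+1}\to\R^{r+1}$ by
$$\Psi_j(x,z)=\la\Phi(x),v_j\ra+|z_j|^2,\qquad 0\le j\le r.$$
Since $\sum_j\Psi_j=|z|^2$, a bound on $\Psi$ bounds $z$, and then $\Phi(x)$. So $\Psi$ is proper, and its regular values form a dense open set. Choose a rational regular value $c$ such that the simplex
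$$V=\{\xi\in\g^*:\la\xi,v_j\ra<c_j\text{ for all }j\}$$
contains $K$. Multiply all the $v_j$ and $c_j$ by a common denominator $q$ of the $c_j$. This does not change $V$, and $c$ remains a regular value, as the substitution $z\mapsto\sqrt q\,z$ shows. Now $c$ is integral.

Let $H=(S^1)^{r+1}$ act on $M$ through $(e^{i\theta_j})\mapsto\exp(\sum_j\theta_jv_j)$, and on $\C^{r+1}$ by rotation of the coordinates. Give $\C^{r+1}$ the constant symplectic form with moment map $(|z_j|^2)_j$, and the trivial bundle with its standard Kostant connection. The tensor product of this bundle with $\CL$ and with the character $\C_{-c}$ of $H$ is a Kostant bundle for $G\times H$, with moment map $(\Phi,\Psi-c)$. It descends to a Kostant bundle on the compact Hamiltonian $G$-orbifold
$$N=\Psi^{-1}(c)/H.$$

For $x\in\Phi^{-1}(\overline V)$, put $z_j(x)=\sqrt{c_j-\la\Phi(x),v_j\ra}$. The continuous map $x\mapsto(x,z(x))$ meets every $H$-orbit in $\Psi^{-1}(c)$. Its domain is connected, because $\Phi$ is proper with connected fibers and $\Phi(M)\cap\overline V$ is convex. So $N$ is connected. Over $V$ no $z_j$ vanishes. There $H$ acts freely, and our map is a smooth $G$-equivariant section of the quotient map. As $z(x)$ is real, the symplectic form and the connection form of $\C^{r+1}$ pull back to zero. This gives the isomorphism over $V$.
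\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\operatorname{supp}f$. If $K$ misses $\Phi(M)$, all terms are zero. Otherwise take $V$ and $N$ as in Lemma \ref{cutlemma}. For $\lambda/k\in V$, the definition of $m_\geo(\lambda,k)$ gives the same number for $M$ and for $N$. By Theorem \ref{QR}, it is the multiplicity of $\lambda$ in $RR_G(N,\CL^k)$.

Using a partition of unity, choose the almost complex structure and the connection on $N$ to agree with those of $M$ near $\Phi^{-1}(K)$. By \eqref{local}, the numbers $\la DH_n,f\ra$ are then the same for $M$ and for $N$. Since $N$ has no singular point over $K$, Theorem \ref{asym} gives the result.
\end{proof}

Finally, the two conventions of the introduction lose no generality. If $M$ is not connected, both sides are sums over its components, and only finitely many of these meet $\Phi^{-1}(K)$. If the generic stabilizer of a connected $M$ has identity component $T$, write $G=T\times G'$. Then $T$ acts trivially on $M$, and acts on $\CL$ by a weight $\mu$. The distributions $\Theta_M(k)$ and $DH_n$ are those of $G'$ tensored with the Dirac mass at $\mu$, and Theorem \ref{main} applies to $G'$.

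\end{document}
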